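\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\centerline{\LARGE\bf True Self-Avoiding Walks:}
\medskip
\centerline{\LARGE\bf The Invariance Principle in Dimensions $d\geq 3$}
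\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The true (or myopic) self-avoiding walk prefers the neighbors at which it has spent less time. Amit, Parisi and Peliti (1983) predicted that it has a Gaussian limit on the diffusive scale in dimensions $d\geq3$. For the continuous-time walk started from its stationary local time profile, Horv\'ath, T\'oth and Vet\H{o} (2012) proved diffusive bounds, but obtained a central limit theorem only for a family of quartic jump rates. We remove this restriction. The invariance principle holds for every positive rate function with uniformly increasing odd part and a mild growth bound, which includes the exponential rates of the original model at every interaction strength. It holds for almost every initial profile, and the rescaled covariance converges at a polynomial rate. Following Brown, Rosenthal and Zhou (2026), we work with the conditional characteristic function of the displacement, whose energy is bounded a priori. We show that for $d\geq3$ this bound forces the characteristic function to be nearly independent of the initial profile.
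\end{abstract}

\section{Introduction}

\subsection{Background on the True Self-Avoiding Walk}

A random walk that is repelled by its own past is a basic example of a process with long memory. Amit, Parisi and Peliti~\cite{APP} introduced such a walk, now called the true self-avoiding walk. Renormalization arguments~\cite{APP,OP} predict that it is superdiffusive in dimensions one and two, and that it has a Gaussian limit on the scale $\sqrt t$ in dimensions $d\geq3$. We study the continuous-time version of~\cite{TothVeto,HTV}. The walker $X_t\in\Z^d$ builds the local time profile
\[
\ell_t(x)=\ell_0(x)+\int_0^t\one\{X_s=x\}\,ds,
\]
and it jumps from $x$ to a neighbor $y$ at rate $w(\ell_t(x)-\ell_t(y))$. When $w(u)=e^{\beta u}$, the neighbor $y$ is selected with probability proportional to $e^{-\beta\ell_t(y)}$, which is the rule of~\cite{APP}. Closely related dynamics arise in event-chain Monte Carlo, a family of nonreversible samplers~\cite{Maggs}.

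Rigorous work has proceeded differently in each dimension. In $d=1$, Ray--Knight arguments give limit theorems on the scale $t^{2/3}$ for several versions of the model~\cite{Toth95,TothWerner,TothVeto}. For the continuum analogue, superdiffusive bounds are known in $d=1$ and $d=2$~\cite{TTV,TothValko}, and an invariance principle is known in $d=2$ under weak coupling~\cite{CG}.

For $d\geq3$, the reference result is due to Horv\'ath, T\'oth and Vet\H{o}~\cite{HTV}. They found that a gradient Gibbs measure is stationary for the profile seen from the walker. In this stationary regime they proved diffusive upper and lower bounds for a broad class of rates that are bounded away from zero. They proved a central limit theorem (CLT), for finite-dimensional distributions, when
\begin{equation}\label{eq:HTV-rates}
w(u)=s_0+u+s_2u^2+s_4u^4
\end{equation}
and $s_4$ is sufficiently small. Their proof uses the Kipnis--Varadhan theory~\cite{KV} with a graded sector condition~\cite{SVY,HTVrelaxed}. The grading is the Wiener chaos decomposition, so the profile has to be Gaussian and the rate has to be a polynomial of low degree. Later work removed such conditions for walks in static divergence-free environments~\cite{KozmaToth,Toth26}, but it does not cover an environment that is changed by the walker. As far as we know, the CLT has remained open for general rates, and in particular for $w(u)=e^{\beta u}$ with any $\beta>0$. We call this the HTV Problem.

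\subsection{Main Results and Solution to the HTV Problem}

We solve the problem in Theorem~\ref{thm:IP}. Let $d\geq3$, and let $w$ be positive, with $w'(u)+w'(-u)$ bounded away from zero and with $w$ and $|w'|$ of size at most $e^{o(u^2)}$. Then, for almost every initial profile under the stationary law,
\[
\bigl(T^{-1/2}X_{Tu}\bigr)_{u\geq0}\Longrightarrow\sigma B\qquad\text{as }T\to\infty,
\]
where $B$ is standard Brownian motion in $\R^d$ and $\sigma^2>0$ is a constant. The profile need not be Gaussian, and no smallness condition is imposed. The almost sure form of the statement goes beyond~\cite{HTV} even for the rates~\eqref{eq:HTV-rates}, and so does the polynomial rate of convergence that we obtain for the covariance. As in~\cite{HTV}, the initial profile is drawn from the stationary law. We do not treat the flat profile $\ell_0\equiv0$ or the discrete-time walk.

Our starting point is an idea of Brown, Rosenthal and Zhou~\cite{BRZ}. To study an additive functional of a Markov chain, they use its conditional characteristic function as a bounded substitute for the solution of the Poisson equation. The martingale increments of this function obey an $L^2$ bound that requires neither reversibility nor a sector condition. They then use irreducibility to show that the function is asymptotically independent of the starting state. The first of these steps carries over to our setting. The second does not, since the profile seen from the walker is not an irreducible Markov process.

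Theorem~\ref{thm:main} supplies a replacement for the second step. The derivative of the characteristic function with respect to one edge of the profile solves the backward equation with a point source, and the $L^2$ bound of~\cite{BRZ} controls exactly the strength of that source. In a transient dimension, the effect of a point source disperses. The Brascamp--Lieb inequality then shows that the characteristic function has polynomially small variance, and the invariance principle follows from this.

Several tools in the argument are borrowed. Estimating a variance through the sensitivity to a single coefficient is the method of Naddaf and Spencer~\cite{NS} and Gloria and Otto~\cite{GO}. The weighted energy estimate that gains a small power is a form of Widman's hole filling~\cite{Widman}. Writing a centered drift as a divergence is standard for divergence-free environments~\cite{KozmaToth}, and our moment bound uses the forward--backward martingales of~\cite{LyonsZheng}. Quenched limit theorems were deduced from polynomial variance bounds in~\cite{BS,DL}.

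\subsection{Organization of the Paper}

Section~\ref{sec:main} proves the variance bound on a finite torus, where only finite-dimensional calculus is needed, and it also bounds the moments of the displacement. Section~\ref{sec:HTV} states the HTV Problem precisely and solves it. Section~\ref{sec:disc} lists some remaining questions. Appendix~\ref{app:aux} contains the auxiliary results for Section~\ref{sec:main}, and Appendix~\ref{app:limit} passes from the torus to $\Z^d$.

\subsection{Statement on the Use of AI}

This paper, including its proofs, was produced by an AI system (Claude). It has not been checked by a human referee.

\section{Concentration of the Characteristic Function}\label{sec:main}

\subsection{Notation and Definitions}\label{sec:notation}

Fix $d\geq3$. We assume that $w\colon\R\to(0,\infty)$ is locally Lipschitz, and that there are constants $\kappa>0$ and $(A_\epsilon)_{\epsilon>0}$ such that, for almost every $u$ and every $\epsilon>0$,
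\begin{equation}\label{eq:W}
w'(u)+w'(-u)\geq\kappa,\qquad w(u)+|w'(u)|\leq A_\epsilon e^{\epsilon u^2}.\tag{W}
\end{equation}
Define
\[
V(u)=\int_0^u[w(v)-w(-v)]\,dv,\qquad \gamma=\inf_{u\in\R}\,[w(u)+w(-u)].
\]
Then $V$ is even and $V''\geq\kappa$. Also $\gamma>0$, because $w(u)+w(-u)$ is continuous, positive and at least $\kappa|u|$.

In this section and in Appendix~\ref{app:aux} we work on the torus $\T=(\Z/N\Z)^d$ with $N\geq100$, whose points we represent in $(-N/2,N/2]^d$. There we also assume that $w\in C^2$ and $w''(u)=O(e^{\epsilon u^2})$ for every $\epsilon>0$. This extra assumption is removed in Appendix~\ref{app:limit}. All constants depend only on $d$, $\kappa$, $(A_\epsilon)$ and a lower bound for $\gamma$, and $C_p$ may also depend on $p$. None of them depends on $N$ or $w''$.

An \emph{edge field} is a real function $\eta$ on ordered pairs of neighbors with $\eta(y,x)=-\eta(x,y)$. Its values on the edges $b=(z,z+e_j)$, $1\leq j\leq d$, serve as coordinates. We write $\partial_b$ for the partial derivatives and $|\partial F|^2=\sum_b|\partial_bF|^2$. Put
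\[
w_{xy}=w(\eta(x,y)),\qquad(\tau_z\eta)(x,y)=\eta(x+z,y+z),\qquad v_x(y,z)=\one\{y=x\}-\one\{z=x\},
\]
and let $D_x$ be the derivative in the direction of the edge field $v_x$. The walk sees the profile only through $\eta_t(x,y)=\ell_t(x)-\ell_t(y)$, and $(X_t,\eta_t)$ is a Markov process with generator
\[
\Gen f(x,\eta)=D_xf(x,\eta)+\sum_{y\sim x}w_{xy}\,[f(y,\eta)-f(x,\eta)].
\]
This process is defined for every initial edge field, whether or not it is a gradient. We write $\E_{x,\eta}$ for its expectation and $S_t$ for its semigroup. The argument $\eta$ is often omitted.

The gradient fields form the subspace spanned by the $v_x$. Let $\pi_N$ be the probability measure on this subspace with Lebesgue density proportional to $e^{-H}$, where $H(\eta)=\sum_bV(\eta(b))$. It is invariant under translations, under the symmetries of the lattice, and under $\eta\mapsto-\eta$. In this section $\|\cdot\|_p$ is the norm of $L^p(\pi_N)$, and $\Var(F)=\|F-\pi_N(F)\|_2^2$. We call a function \emph{tempered} if it is $O(e^{\epsilon|\eta|^2})$ for every $\epsilon>0$, locally uniformly in any time variable. For a $C^1$ function $F$ of the edge field that is tempered together with its gradient, Lemma~\ref{lem:BL} gives
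\begin{equation}\label{eq:poincare}
\|F-\pi_N(F)\|_p\leq C_p\bigl\||\partial F|\bigr\|_p,\qquad p=2,4,8,\dots.
\end{equation}
The same lemma gives $\|w_{xy}\|_p+\|w'(\eta(x,y))\|_p\leq C_p$ for every $p<\infty$.

Since $D_xH=\sum_{y\sim x}(w_{xy}-w_{yx})$, integration by parts shows that
\[
\sum_x\rho(x)\,\pi_N\bigl(\Gen f(x)\bigr)=\sum_x\pi_N\bigl(f(x)\,\Gen^*\rho(x)\bigr),\qquad\Gen^*\rho(x)\coloneqq\sum_{y\sim x}w_{yx}[\rho(y)-\rho(x)],
\]
for every $\rho\colon\T\to\R$ and every $C^1$ function $f$ that is tempered together with its gradient. We also have $2\operatorname{Re}\bar f\,\Gen f=\Gen|f|^2-\sum_{y\sim x}w_{xy}|f(y)-f(x)|^2$. Hence, for $\rho\geq0$,
\begin{equation}\label{eq:weighted}
\begin{split}
2\operatorname{Re}\sum_x\rho(x)\,\pi_N\bigl(\bar f(x)\Gen f(x)\bigr)
\leq{}&-\gamma\sum_{\{x,y\}}\min\{\rho(x),\rho(y)\}\,\|f(x)-f(y)\|_2^2\\
&+\sum_x\pi_N\bigl(|f(x)|^2\Gen^*\rho(x)\bigr),
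\end{split}
\end{equation}
where $\sum_{\{x,y\}}$ runs over unordered pairs of neighbors.

\subsection{Main Theorem}

For $k\in(2\pi/N)\Z^d$, define the conditional characteristic function
\[
g_t(x,\eta)=\E_{x,\eta}\bigl[e^{ik\cdot X_t}\bigr].
\]
It satisfies
\begin{equation}\label{eq:covariant}
|g_t|\leq1,\qquad g_t(x+z,\eta)=e^{ik\cdot z}g_t(x,\tau_z\eta).
\end{equation}

\begin{theorem}\label{thm:main}
There are constants $a\in(0,1)$ and $C<\infty$ such that, for all $T\geq1$, $N\geq T^{d+4}$ and $k\in(2\pi/N)\Z^d$,
\[
\frac1T\int_0^T\Var\bigl(g_t(0)\bigr)\,dt\leq CT^{-a}.
\]
\end{theorem}

\begin{remark}
The difficulty of the model is that the energy on the right side of~\eqref{eq:weighted} controls differences in $x$ but gives no control of the term $D_x$ in $\Gen$. Our proof never estimates $D_x$. It uses only that $D_x$ commutes with every $\partial_b$. The characteristic function plays three roles. Its energy is bounded a priori, as in~\cite[Lemma 2.4]{BRZ}. Its boundedness lets us discard rare profiles on which the rates are large. Finally, the covariance property in~\eqref{eq:covariant} turns a sum over perturbed edges into a sum over starting points. The average over $t$ takes the place of the geometric time used in~\cite{BRZ}.
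\end{remark}

We need two facts about $\pi_N$. The first is due to~\cite{HTV} for their class of rates.

\begin{lemma}\label{lem:reversal}
Let $X_0$ be uniform on $\T$ and independent of $\eta_0\sim\pi_N$. For each $t>0$, the right-continuous version of $(X_{t-s},-\eta_{t-s})_{0\leq s\leq t}$ has the same law as $(X_s,\eta_s)_{0\leq s\leq t}$. In particular, the process is stationary.
\end{lemma}

The second expresses the centered rates as divergences. Let $\bar w=\pi_N(w_{xy})$, which by symmetry is the same for all ordered pairs of neighbors. Below, $e$ ranges over the $2d$ unit vectors.

\begin{lemma}\label{lem:flux}
There are functions $\Psi_e(x,y)=-\Psi_e(y,x)$ and $\Xi_e(x)$ of $\eta$ such that
\begin{equation}\label{eq:flux}
w_{x+e,x}-\bar w=\sum_{y\sim x}\Psi_e(x,y)+\Xi_e(x),\qquad\|\Psi_e(x,y)\|_p\leq C_p,\qquad\|\Xi_e(x)\|_p\leq C_p/N
\end{equation}
for all $p<\infty$. Put $\Theta(x)=1+\sum_e\sum_{y\sim x}|\Psi_e(x,y)|$. There is a constant $K_0$ such that
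\begin{equation}\label{eq:Theta}
\pi_N\Bigl(\sum_{|x|\leq r}\Theta(x)^d>K_0r^d\Bigr)\leq C_p\,r^{-p}\qquad\text{for all }p<\infty\text{ and }1\leq r\leq N/4.
\end{equation}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:aux}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|g_t|\leq1$, we may assume that $T\geq8^8$. For $1\leq j\leq d$, let $U^j_t=\partial_{(0,e_j)}g_t$. By~\eqref{eq:covariant},
\[
|\partial_{(z,z+e_j)}g_t(0,\eta)|=|U_t^j(-z,\tau_z\eta)|.
\]
So~\eqref{eq:poincare} and the translation invariance of $\pi_N$ give
\begin{equation}\label{eq:var-U}
\Var\bigl(g_t(0)\bigr)\leq C\sum_{j=1}^d\sum_{x\in\T}\|U_t^j(x)\|_2^2.
\end{equation}
Fix $j$ and write $U=U^j$. By Lemma~\ref{lem:regular}, $\partial_tg_t=\Gen g_t$, and this equation may be differentiated with respect to $\eta(0,e_j)$. The result is
\begin{equation}\label{eq:U}
\partial_tU_t=\Gen U_t+\phi_t,\qquad U_0=0,
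\end{equation}
where $\phi_t$ vanishes outside $\{0,e_j\}$ and
\begin{equation}\label{eq:phi}
\phi_t(0)=w'(\eta(0,e_j))\,[g_t(e_j)-g_t(0)],\qquad\phi_t(e_j)=w'(\eta(e_j,0))\,[g_t(e_j)-g_t(0)].
\end{equation}
The next two lemmas bound the strength of this source and its effect. They are proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:energy}
For every $k\in(2\pi/N)\Z^d$, we have $\displaystyle\gamma\sum_{j=1}^d\int_0^\infty\|g_t(e_j)-g_t(0)\|_2^2\,dt\leq1$.
\end{lemma}

\begin{lemma}\label{lem:source}
There is a constant $\alpha\in(0,1)$ such that, for $T\geq8^8$ and $N\geq T^{d+4}$,
\[
\frac1T\int_0^T\sum_x\|U_t(x)\|_2^2\,dt\leq CT^{-\alpha/4}\Bigl(1+\int_0^T\sum_x\|\phi_t(x)\|_2^2\,dt\Bigr).
\]
\end{lemma}

Let $\Lambda=w'(\eta(0,e_j))^2+w'(\eta(e_j,0))^2$, so that $\sum_x|\phi_t(x)|^2=\Lambda\,|g_t(e_j)-g_t(0)|^2$. We use Lemma~\ref{lem:energy} where $\Lambda\leq T^{\alpha/8}$, and $|g_t|\leq1$ elsewhere. All moments of $\Lambda$ are bounded, so
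\[
\int_0^T\sum_x\|\phi_t(x)\|_2^2\,dt\leq\gamma^{-1}T^{\alpha/8}+4T\,\pi_N\bigl(\Lambda\one\{\Lambda>T^{\alpha/8}\}\bigr)\leq CT^{\alpha/8}.
\]
Lemma~\ref{lem:source} and~\eqref{eq:var-U} now give the theorem with $a=\alpha/8$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:energy} and~\ref{lem:source}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Apply~\eqref{eq:weighted} with $\r%
ho\equiv1$ and $f=g_t$. The last term vanishes. By~\eqref{eq:covariant}, neither $\|g_t(x)\|_2$ nor $\|g_t(x+e_j)-g_t(x)\|_2$ depends on $x$. Dividing by $N^d$ gives
\[
\frac{d}{dt}\|g_t(0)\|_2^2\leq-\gamma\sum_{j=1}^d\|g_t(e_j)-g_t(0)\|_2^2.
\]
Integrate over $t$ and use $|g_0|=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:source}]
We use the three scales
\[
R=T^{1/8},\qquad M=T^{1/4},\qquad L=T^{1/2},
\]
and write $\jb{x}=(R^2+|x|^2)^{1/2}$. The number $\alpha\in(0,1)$ is chosen in Step 3, and the constants in Steps 1--3 do not depend on it.

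\medskip\noindent\emph{Step 1: a crude bound.}
By Lemma~\ref{lem:reversal}, the product of counting measure and $\pi_N$ is invariant, so $S_t$ is a contraction on the corresponding $L^4$ space. Lemma~\ref{lem:regular} gives $U_t=\int_0^tS_{t-s}\phi_s\,ds$. By~\eqref{eq:phi} and $|g_s|\leq1$, the $L^4$ norm of $\phi_s$ is at most $C$. Thus
\begin{equation}\label{eq:crude}
\|U_t(x)\|_4\leq CT\qquad\text{for all }x\in\T\text{ and }t\leq T.
\end{equation}

\medskip\noindent\emph{Step 2: the weight.}
Fix a smooth nondecreasing function $\theta\colon[0,\infty)\to[0,4]$ that equals the identity on $[0,1]$ and is constant on $[4,\infty)$. Set
\[
\rho(x)=\bigl(1+L^2R^{-2}\,\theta(|x|^2/L^2)\bigr)^{\alpha},\qquad\nabla_e\rho(x)=\rho(x+e)-\rho(x).
\]
Then $1\leq\rho\leq5T$, $\rho\leq2$ on $\{0,e_j\}$, and $\rho(x)\geq(M/R)^{2\alpha}=T^{\alpha/4}$ for $|x|\geq M$. The values of $\rho$ at neighboring points are comparable, and the same holds for $\jb{\cdot}$. Differentiating $\rho$ as a function on $\R^d$ gives
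\begin{equation}\label{eq:rho}
|\nabla_e\rho(x)|\leq C\alpha\frac{\rho(x)}{\jb x},\qquad|\nabla_{e'}\nabla_e\rho(x)|\leq C\alpha\frac{\rho(x)}{\jb x^2}.
\end{equation}
Both left sides vanish when $|x|>2L+2$. For fixed $t$ and $\eta$, define
\begin{gather*}
\mathsf I=\sum_x\rho(x)|U_t(x)|^2,\qquad\mathsf J=\sum_{\{x,y\}}\min\{\rho(x),\rho(y)\}\,|U_t(x)-U_t(y)|^2,\\
\mathsf Q=\sum_{|x|\leq3L}\frac{\Theta(x)^2}{\jb x^2}\,\rho(x)|U_t(x)|^2.
\end{gather*}
Let $I(t)=\pi_N(\mathsf I)$ and $J(t)=\pi_N(\mathsf J)$. By~\eqref{eq:weighted} and~\eqref{eq:U},
\begin{equation}\label{eq:Iprime}
I'(t)\leq-\gamma J(t)+\pi_N\Bigl(\sum_x|U_t(x)|^2\Gen^*\rho(x)\Bigr)+4\sum_{x\in\{0,e_j\}}\|U_t(x)\|_2\|\phi_t(x)\|_2.
\end{equation}
Since $\rho\geq1$, part (i) of Lemma~\ref{lem:hardy}, applied to $|U_t|$, gives
\begin{equation}\label{eq:hardyU}
\sum_{|x|\leq3L}\frac{|U_t(x)|^2}{1+|x|^2}\leq C(\mathsf J+\mathsf I/T).
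\end{equation}
Therefore the last term in~\eqref{eq:Iprime} is at most
\begin{equation}\label{eq:sourceterm}
\frac\gamma4\bigl(J(t)+I(t)/T\bigr)+C\sum_x\|\phi_t(x)\|_2^2.
\end{equation}

\medskip\noindent\emph{Step 3: the drift term.}
By~\eqref{eq:flux},
\[
\Gen^*\rho(x)=\bar w\sum_e\nabla_e\rho(x)+\sum_e\nabla_e\rho(x)\sum_{y\sim x}\Psi_e(x,y)+\sum_e\Xi_e(x)\nabla_e\rho(x).
\]
We multiply each of the three terms by $|U_t(x)|^2$ and sum over $x$.

The sum in the first term is the discrete Laplacian of $\rho$. By~\eqref{eq:rho} and $\Theta\geq1$, this term contributes at most $C\alpha\mathsf Q$.

For the second term, fix $e$ and write $q=\nabla_e\rho$. Since $\Psi_e$ is antisymmetric, its contribution is
\[
\sum_{\{x,y\}}\Psi_e(x,y)\bigl[q(x)|U_t(x)|^2-q(y)|U_t(y)|^2\bigr].
\]
The absolute value of the bracket is at most
\[
|q(x)|\,|U_t(x)-U_t(y)|\,\bigl(|U_t(x)|+|U_t(y)|\bigr)+|q(x)-q(y)|\,|U_t(y)|^2,
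\]
and $|\Psi_e(x,y)|\leq\min\{\Theta(x),\Theta(y)\}$. By~\eqref{eq:rho} and the inequality $2rs\leq r^2+s^2$, the contribution is at most $C\alpha(\mathsf J+\mathsf Q)$.

By~\eqref{eq:flux} and~\eqref{eq:crude}, the third term contributes at most $CT^{d+3}/N\leq C/T$ in expectation. Hence
\begin{equation}\label{eq:drift}
\pi_N\Bigl(\sum_x|U_t(x)|^2\Gen^*\rho(x)\Bigr)\leq C\alpha\bigl(J(t)+\pi_N(\mathsf Q)\bigr)+C/T.
\end{equation}

It remains to bound $\mathsf Q$. Let $\mathcal G$ be the event that $\sum_{|x|\leq r}\Theta(x)^d\leq K_0r^d$ for all $r\in\{R,2R,4R,\dots\}$ with $r\leq6L$. On $\mathcal G$, apply part (ii) of Lemma~\ref{lem:hardy} to $W=\sqrt\rho\,|U_t|$. For neighbors $x$ and $y$, \eqref{eq:rho} gives $|\sqrt{\rho(x)}-\sqrt{\rho(y)}|^2\leq C\alpha^2\rho(x)/\jb x^2$, and this difference vanishes unless $|x|,|y|\leq3L$. So
\[
\mathsf Q\leq C\bigl(\mathsf J+\alpha^2\mathsf Q+\mathsf I/T\bigr)\qquad\text{on }\mathcal G.
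\]
For small $\alpha$, this implies $\mathsf Q\leq C(\mathsf J+\mathsf I/T)$ on $\mathcal G$. By~\eqref{eq:Theta}, $\pi_N(\mathcal G^c)\leq C_pT^{-p/8}$ for every $p$. H\"older's inequality and~\eqref{eq:crude} then give
\[
\pi_N(\mathsf Q\one_{\mathcal G^c})\leq5T\sum_{|x|\leq3L}\|\Theta(x)\|_8^2\,\|U_t(x)\|_4^2\,\pi_N(\mathcal G^c)^{1/4}\leq C/T.
\]
We now fix $\alpha$ so small that the right side of~\eqref{eq:drift} is at most $\frac\gamma4J(t)+CI(t)/T+C/T$.

\medskip\noindent\emph{Step 4: conclusion.}
Combining Step 3 with~\eqref{eq:Iprime} and~\eqref{eq:sourceterm}, we get
\[
I'(t)+\frac\gamma2J(t)\leq\frac CT\bigl(I(t)+1\bigr)+C\sum_x\|\phi_t(x)\|_2^2,\qquad0\leq t\leq T.
\]
Since $I(0)=0$, Gr\"onwall's lemma yields
\begin{equation}\label{eq:gronwall}
\sup_{t\leq T}I(t)+\int_0^TJ(t)\,dt\leq C\Bigl(1+\int_0^T\sum_x\|\phi_t(x)\|_2^2\,dt\Bigr).
\end{equation}
We use~\eqref{eq:hardyU} for $|x|\leq M$, and the lower bound on $\rho$ for $|x|>M$. This gives
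\[
\sum_x\|U_t(x)\|_2^2\leq CT^{1/2}\bigl(J(t)+I(t)/T\bigr)+T^{-\alpha/4}I(t).
\]
Average over $t\in[0,T]$ and apply~\eqref{eq:gronwall}.
\end{proof}

\subsection{Moments of the Displacement}

Let $Y_t\in\Z^d$ be the sum of the steps taken by the walk on $\T$ up to time $t$.

\begin{proposition}\label{prop:moments}
Let $X_0=0$ and $\eta_0\sim\pi_N$. For $p\geq2$ and $t>0$,
\[
\E\Bigl[\sup_{s\leq t}|Y_s|^p\Bigr]\leq C_p\bigl(t^{p/2}+t+(t/N)^p\bigr).
\]
\end{proposition}

\begin{proof}
By translation invariance we may take $X_0$ uniform, so that Lemma~\ref{lem:reversal} applies. Let $F(x,y;\eta)$ be antisymmetric in $(x,y)$, with $\|F(x,y)\|_q\leq C_q$ for all $q$. Define the martingale
\[
M^F_s=\sum_{r\leq s}F(X_{r-},X_r;\eta_r)-\int_0^s\sum_{y\sim X_r}w(\eta_r(X_r,y))\,F(X_r,y;\eta_r)\,dr,
\]
where the first sum is over jump times. The Burkholder--Rosenthal inequality for compensated sums of jumps~\cite[Theorem 4.4.23]{Applebaum} states that
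\[
\E\sup_{s\leq t}|M_s^F|^p\leq C_p\,\E\Bigl(\int_0^t\sum_{y\sim X_r}wF^2\,dr\Bigr)^{p/2}+C_p\,\E\int_0^t\sum_{y\sim X_r}w|F|^p\,dr.
\]
By stationarity and Jensen's inequality, this is at most $C_p(t^{p/2}+t)$.

Let $\hat M$ be the martingale built in the same way from the reversed process of Lemma~\ref{lem:reversal} and the function $F(x,y;-\eta)$. It obeys the same bound. In the sum $M_s^F+\hat M_t-\hat M_{t-s}$ the jumps cancel by antisymmetry. Thus, whenever $s$ is not a jump time,
\begin{equation}\label{eq:LZ}
\int_0^s\sum_{y\sim X_r}(w_{X_ry}+w_{yX_r})\,F(X_r,y;\eta_r)\,dr=-\bigl(M_s^F+\hat M_t-\hat M_{t-s}\bigr),
\end{equation}
with the rates evaluated at $\eta_r$.

Each coordinate of $Y_s-\int_0^s\sum_ee\,(w_{X_r,X_r+e}-\bar w)\,dr$ is a martingale of the form $M^F$, because $\sum_ee=0$. By~\eqref{eq:flux},
\[
w_{x,x+e}-\bar w=\sum_{y\sim x}\Psi_{-e}(x+e,y+e)+\Xi_{-e}(x+e).
\]
The time integral of the first term is controlled by~\eqref{eq:LZ}, with
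\[
F(x,y)=\frac{\Psi_{-e}(x+e,y+e)}{w_{xy}+w_{yx}}.
\]
This $F$ is admissible because its denominator is at least $\gamma$. Finally, $\int_0^t|\Xi_{-e}(X_r+e)|\,dr$ has $L^p$ norm at most $C_pt/N$.
\end{proof}

\section{Solution to the HTV Problem}\label{sec:HTV}

\subsection{The Stationary Walk on $\Z^d$}

From now on we assume only $d\geq3$ and~\eqref{eq:W}. Extend the edge fields periodically to $\Z^d$. The measures $\pi_N$ are then tight in the product topology, and we let $\pi$ be any limit point. It is a gradient Gibbs measure with potential $V$ and zero tilt, which is the stationary law used in~\cite{HTV}. For the rates~\eqref{eq:HTV-rates}, it is the law of the gradient of a Gaussian free field. The limit point is known to be unique when $V''$ is bounded~\cite{FS}, but we do not use uniqueness.

Let $\Prob_\eta$ be the law of the walk on $\Z^d$ with $X_0=0$ and $\eta_0=\eta$, and let $\Prob=\int\Prob_\eta\,\pi(d\eta)$. The corresponding expectations are $\E_\eta$ and $\E$, and $\|\cdot\|_2$ now denotes the norm of $L^2(\pi)$. For $k\in\R^d$, put
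\[
\xi_t=\tau_{X_t}\eta_t,\qquad G_t(k)=\E_\eta\bigl[e^{ik\cdot X_t}\bigr],\qquad c_t(k)=\E\bigl[e^{ik\cdot X_t}\bigr].
\]
Here $\xi_t$ is the profile seen from the walker, and $G_t(k)$ is a function of $\eta$. Given the history up to time $s$, the process $(X_{s+t}-X_s)_{t\geq0}$ has law $\Prob_{\xi_s}$. The results of Section~\ref{sec:main} take the following form on $\Z^d$.

\begin{proposition}\label{prop:limit}
Under $\Prob$, the walk makes finitely many jumps in finite time, and $\xi_t\sim\pi$ for every $t$. For all $p\geq2$, $t>0$, $T\geq1$ and $k\in\R^d$,
\begin{gather}
\E\sup_{s\leq t}|X_s|^p\leq C_p(t^{p/2}+t),\label{eq:momZ}\\
\frac1T\int_0^T\|G_t(k)-c_t(k)\|_2^2\,dt\leq CT^{-a},\label{eq:varZ}\\
\gamma\sum_{j=1}^d|e^{ik_j}-1|^2\int_0^\infty|c_t(k)|^2\,dt\leq1.\label{eq:energyZ}
\end{gather}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:limit}.
\end{proof}

\subsection{The Invariance Principle}

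\noindent\textbf{HTV Problem.} Let $d\geq3$ and $\eta_0\sim\pi$. Does $X_t/\sqrt t$ have a nondegenerate Gaussian limit for rates outside the family~\eqref{eq:HTV-rates}, and in particular for $w(u)=e^{\beta u}$?

\begin{theorem}[Solution to the HTV Problem]\label{thm:IP}
Let $d\geq3$ and let $w$ satisfy~\eqref{eq:W}. There are constants $\sigma^2\in[\gamma,\infty)$, $\delta>0$ and $C<\infty$ such that the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item For all $t\geq1$,
\[
\bigl\|\E_\eta[X_t]\bigr\|_2\leq Ct^{1/2-\delta},\qquad\bigl\|\E_\eta[X_tX_t^{\top}]-\sigma^2t\,\Id\bigr\|_2\leq Ct^{1-\delta}.
\]
\item For $\pi$-almost every $\eta$, the process $(T^{-1/2}X_{Tu})_{u\geq0}$ converges in law under $\Prob_\eta$ to $\sigma B$ as $T\to\infty$, in the Skorokhod topology. Consequently, the same convergence holds under $\Prob$.
\end{enumerate}
\end{theorem}

\begin{remark}
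Condition~\eqref{eq:W} holds for $w(u)=e^{\beta u}$ with any $\beta>0$. In that case $V(u)=2\beta^{-1}(\cosh\beta u-1)$ and $\sigma^2\geq2$. It holds for every positive polynomial whose odd part has a derivative bounded below by a positive constant, and so for all positive rates of the form~\eqref{eq:HTV-rates}. It also holds for the event-chain rates $w(u)=s_0+\max\{V'(u),0\}$, where $s_0>0$ and $V$ is an even $C^2$ function with $\kappa\leq V''(u)\leq e^{o(u^2)}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Set $\delta=a/8$. Since $\xi_t\sim\pi$ for all $t$, the walk has stationary increments under $\Prob$. By lattice symmetry, $c_t(k)$ is real and $\E[X_tX_t^\top]=v(t)\,\Id$ for a scalar function $v$. By~\eqref{eq:momZ}, $v$ is continuous and $v(t)\leq Ct$.

\medskip\noindent\emph{Step 1: concentration at a fixed time.}
Let $t\geq1$, $|k|\leq t^{-1/2}$ and $h=t^{1-a/2}$. By~\eqref{eq:varZ} with $T=2t$, there is some $t'\in[t,t+h]$ with $\|G_{t'}(k)-c_{t'}(k)\|_2^2\leq Ct^{-a/2}$. By~\eqref{eq:momZ},
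\[
\|G_{t'}(k)-G_t(k)\|_2\leq|k|\,\bigl(\E|X_{t'}-X_t|^2\bigr)^{1/2}\leq C|k|\sqrt h\leq Ct^{-a/4}.
\]
Hence
\begin{equation}\label{eq:fixed}
\|G_t(k)-c_t(k)\|_2\leq Ct^{-2\delta}.
\end{equation}

\medskip\noindent\emph{Step 2: the first two moments.}
Let $z$ be a unit vector, $Z=z\cdot X_t/\sqrt t$ and $\lambda=t^{-\delta/2}$. Take $k=\lambda z/\sqrt t$ in~\eqref{eq:fixed}, and separate the imaginary and real parts. We use the bounds $|\sin y-y|\leq|y|^3$ and $|\cos y-1+y^2/2|\leq y^4$. By~\eqref{eq:momZ}, all moments of $Z$ are bounded uniformly in $t\geq1$, so
\begin{equation}\label{eq:twomoments}
\begin{split}
\|\E_\eta Z\|_2&\leq C(t^{-2\delta}\lambda^{-1}+\lambda^2)\leq Ct^{-\delta},\\
\|\E_\eta Z^2-v(t)/t\|_2&\leq C(t^{-2\delta}\lambda^{-2}+\lambda^2)\leq Ct^{-\delta}.
\end{split}
\end{equation}
The first line is the first bound in (i).

\medskip\noindent\emph{Step 3: the limiting variance.}
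For $s,t\geq1$, the Markov property at time $s$, the Cauchy--Schwarz inequality and~\eqref{eq:twomoments} give
\begin{equation}\label{eq:additive}
|v(s+t)-v(s)-v(t)|\leq C\sqrt s\;t^{1/2-\delta}.
\end{equation}
Taking $s=t$ shows that
\[
v_\infty(t)=\lim_{n\to\infty}\frac{v(2^nt)}{2^nt}
\]
exists, locally uniformly on $(0,\infty)$, and that $|v(t)/t-v_\infty(t)|\leq Ct^{-\delta}$ for $t\geq1$. So $v_\infty$ is continuous, and $v_\infty(2t)=v_\infty(t)$. Taking $s=2t$ in~\eqref{eq:additive} gives $3v_\infty(3t)=2v_\infty(2t)+v_\infty(t)$, that is, $v_\infty(3t)=v_\infty(t)$. The numbers $2^m3^n$ with $m,n\in\Z$ are dense in $(0,\infty)$, so $v_\infty$ is a constant $\sigma^2$. The second bound in (i) now follows from~\eqref{eq:twomoments} by polarization.

\medskip\noindent\emph{Step 4: convergence for almost every profile.}
It suffices to consider $u\in[0,1]$, since any other horizon is obtained by rescaling $T$. For large $T$, let $m=\lceil T^{\delta/2}\rceil$ and $t=T/m$, so that $t\geq T^{3/4}$. For $1\leq i\leq m$, define
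\[
Z_i=\frac{X_{it}-X_{(i-1)t}}{\sqrt T},\qquad Z_i^*=\sup_{(i-1)t\leq s\leq it}\frac{|X_s-X_{(i-1)t}|}{\sqrt T}.
\]
Let $\mu_i$ and $\Sigma_i$ be the conditional expectations of $Z_i$ and $Z_iZ_i^\top$, given $\eta_0$ and the path up to time $(i-1)t$. Put
\[
\Delta_T=\sum_{i=1}^m\Bigl(|\mu_i|+\bigl|\Sigma_i-\sigma^2m^{-1}\Id\bigr|+(Z_i^*)^4\Bigr).
\]
By stationarity, part (i) and~\eqref{eq:momZ},
\[
\E\Delta_T\leq C\bigl(\sqrt m\,t^{-\delta}+t^{-\delta}+m^{-1}\bigr)\leq CT^{-\delta/2}.
\]
Along $T_n=n^{4/\delta}$ these bounds are summable. Hence $\E_\eta\Delta_{T_n}\to0$ for $\pi$-almost every $\eta$.

Fix such an $\eta$, and let $T\to\infty$ along $(T_n)$. Under $\Prob_\eta$, the variables $Z_i-\mu_i$ form a martingale difference array. The sum of their fourth moments tends to zero. For each $u\in[0,1]$, the sum of their conditional covariances over $i\leq mu$ tends to $\sigma^2u\,\Id$ in probability. Under these two conditions, the functional CLT for martingale arrays~\cite[Theorem VIII.3.33]{JS} shows that the process $\sum_{i\leq mu}(Z_i-\mu_i)$ converges in law to $\sigma B$. Moreover,
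\[
\sup_{u\leq1}\Bigl|T^{-1/2}X_{Tu}-\sum_{i\leq mu}(Z_i-\mu_i)\Bigr|\leq\sum_{i=1}^m|\mu_i|+\max_{i\leq m}Z_i^*\longrightarrow0
\]
in $\Prob_\eta$-probability. This proves the convergence along $(T_n)$.

For $T\in(T_{n-1},T_n]$, the rescaled process at scale $T$ is obtained from the one at scale $T_n$ by multiplying time by $T/T_n$ and space by $(T_n/T)^{1/2}$. Both factors tend to one, and the limit process is continuous. So the convergence holds along all $T$, which proves (ii).

\medskip\noindent\emph{Step 5: nondegeneracy.}
Take $k=e_1/\sqrt T$ in~\eqref{eq:energyZ} and substitute $t=Tu$. By (ii), $c_{Tu}(e_1/\sqrt T)\to e^{-\sigma^2u/2}$. Fatou's lemma gives $\gamma\int_0^\infty e^{-\sigma^2u}\,du\leq1$, and hence $\sigma^2\geq\gamma$.
\end{proof}

\section{Concluding Remarks}\label{sec:disc}

Theorem~\ref{thm:IP} confirms the prediction of~\cite{APP} for $d\geq3$ in the stationary regime, for all rates that satisfy~\eqref{eq:W}. Three questions remain. The first is whether the walk started from the flat profile $\ell_0\equiv0$ is diffusive. This profile is not typical for $\pi$, and our argument uses the randomness of the initial profile in an essential way. The discrete-time walk raises the same issue, since we know of no explicit stationary law for it. The second question concerns rates for which $V$ is not uniformly convex, such as bounded rates, where~\eqref{eq:poincare} is not available to us. The third is the optimal exponent in Theorem~\ref{thm:main}. Our $a$ is small and not explicit, whereas the heuristic that the point source spreads like a heat kernel suggests that the variance is of order $t^{1-d/2}$.

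\bigskip\bigskip
\noindent{\LARGE\bfseries Appendices}

\appendix
\numberwithin{equation}{section}

\section{Auxiliary Results for Theorem~\ref{thm:main}}\label{app:aux}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:BL}
Inequality~\eqref{eq:poincare} holds. Also, for each $\epsilon<\kappa/2$, the expectation $\pi_N(e^{\epsilon\eta(b)^2})$ is bounded uniformly in $N$ and $b$.
\end{lemma}

\begin{proof}
On the subspace of gradient fields, $H$ is even and its Hessian is at least $\kappa\,\Id$. We use two results of Brascamp and Lieb~\cite[Theorems 4.1 and 5.1]{BL} for such measures. The first states that $\Var(F)\leq\kappa^{-1}\pi_N(|\nabla F|^2)$, where $\nabla$ is the gradient within the subspace. The second states that the absolute moments of order $p\geq1$ of a linear function are at most those under the centered Gaussian law with covariance $\kappa^{-1}\Id$.

The second result gives the exponential bound. Since $|\nabla F|\leq|\partial F|$, the first gives~\eqref{eq:poincare} for $p=2$. For $p\geq4$ and centered $F$, we apply it to $|F|^{p/2}$ and use H\"older's inequality to get
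\[
\|F\|_p^p\leq\|F\|_{p/2}^p+\frac{p^2}{4\kappa}\|F\|_p^{p-2}\bigl\||\partial F|\bigr\|_p^2.
\]
Thus $\|F\|_p\leq2\|F\|_{p/2}+C_p\||\partial F|\|_p$, and~\eqref{eq:poincare} follows by induction.
\end{proof}

\begin{lemma}\label{lem:regular}
The function $g$ and its derivatives in $\eta$ of order at most two exist, are continuous, and are tempered. The functions $g$ and $U=\partial_{(0,e_j)}g$ are $C^1$ in $(t,\eta)$. They satisfy $\partial_tg_t=\Gen g_t$ and~\eqref{eq:U}, and $U_t=\int_0^tS_{t-s}\phi_s\,ds$.
\end{lemma}

\begin{proof}
We have $\|\eta_s-\eta_0\|_\infty\leq s$, so the rates are bounded on bounded time intervals. Write $\Gen=D_x+\mathcal J$, where $\mathcal J$ is the jump part. For continuous functions $f$ and $\psi$, consider the equation
\begin{equation}\label{eq:mild}
Z_t(x,\eta)=f(x,\eta+tv_x)+\int_0^t(\mathcal JZ_s+\psi_s)\bigl(x,\eta+(t-s)v_x\bigr)\,ds.
\end{equation}
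This is the backward equation $\partial_tZ=\Gen Z+\psi$, integrated along its characteristics. Picard iteration converges uniformly on each set $\{\|\eta\|_\infty+t\leq K\}$, and it shows that~\eqref{eq:mild} has a unique continuous solution. Conditioning on the first jump identifies this solution as $S_tf+\int_0^tS_{t-s}\psi_s\,ds$.

The function $g$ is the solution with $f(x,\eta)=e^{ik\cdot x}$ and $\psi=0$. Since $w\in C^2$, the Picard iterates converge together with their first two derivatives in $\eta$. Differentiating~\eqref{eq:mild}, we see that each first derivative of $g$ solves~\eqref{eq:mild} with $f=0$ and a source as in~\eqref{eq:phi}. Each second derivative solves it with $f=0$ and a source that is a finite sum of products of $w'$ or $w''$ with $g$ or its first derivatives. The semigroup formula and the bound $\|\eta_s-\eta_0\|_\infty\leq s$ show that the first derivatives are tempered, and then that the second derivatives are tempered. Finally, the right side of~\eqref{eq:mild} is $C^1$ in $t$ for both $g$ and $U$, which gives the two differential equations.
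\end{proof}

For a real function $W$ on $\T$ or $\Z^d$, let $\Dir(W)=\sum_{\{x,y\}}|W(x)-W(y)|^2$.

\begin{lemma}\label{lem:hardy}
Let $8\leq R\leq L\leq N/100$ and $\jb x=(R^2+|x|^2)^{1/2}$. For $W\colon\T\to\R$, put $\Dir_L(W)=\Dir(W)+L^{-2}\sum_xW(x)^2$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sum_{|x|\leq3L}W(x)^2/(1+|x|^2)\leq C\,\Dir_L(W)$.
\item If $\sum_{|x|\leq r}\Theta(x)^d\leq K_0r^d$ for all $r\in\{R,2R,4R,\dots\}$ with $r\leq6L$, then
\[
\sum_{|x|\leq3L}\frac{\Theta(x)^2}{\jb x^2}W(x)^2\leq C\,\Dir_L(W).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2^*=2d/(d-2)$. For finitely supported $W$ on $\Z^d$ with $d\geq3$, the discrete Hardy inequality~\cite{RS} and the Sobolev inequality~\cite{Varopoulos} state that
\[
\sum_x\frac{W(x)^2}{1+|x|^2}\leq C\,\Dir(W),\qquad\|W\|_{\ell^{2^*}}^2\leq C\,\Dir(W).
\]
Multiply the given $W$ by a $C/L$-Lipschitz cutoff that equals one for $|x|\leq3L$ and vanishes for $|x|\geq4L$. This gives a function $\tilde W$ on $\Z^d$ with $\Dir(\tilde W)\leq C\,\Dir_L(W)$. Part (i) is Hardy's inequality for $\tilde W$.

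For (ii), cover $\{|x|\leq3L\}$ by the ball $\mathcal A_R=\{|x|\leq R\}$ and the shells $\mathcal A_r=\{r/2<|x|\leq r\}$, where $r=2R,4R,\ldots$ and $r\leq6L$. On $\mathcal A_r$ we have $\jb x\geq r/2$, so H\"older's inequality and the hypothesis give
\[
\sum_{x\in\mathcal A_r}\frac{\Theta(x)^2}{\jb x^2}\tilde W(x)^2\leq4K_0^{2/d}\,\|\tilde W\|^2_{\ell^{2^*}(\mathcal A_r)}.
\]
Let $\mathcal A_R^+=\{|x|\leq3R\}$, and let $\mathcal A_r^+=\{r/8\leq|x|\leq3r\}$ for $r>R$. Apply the Sobolev inequality to $\tilde W$ times a $C/r$-Lipschitz cutoff that equals one on $\mathcal A_r$ and is supported in the interior of $\mathcal A_r^+$. This yields
\[
\|\tilde W\|^2_{\ell^{2^*}(\mathcal A_r)}\leq C\sum_{\{x,y\}\subset\mathcal A_r^+}|\tilde W(x)-\tilde W(y)|^2+C\sum_{x\in\mathcal A_r^+}\frac{\tilde W(x)^2}{1+|x|^2}.
\]
The sets $\mathcal A_r^+$ have bounded overlap. Summing over $r$ and applying Hardy's inequality proves (ii).
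\end{proof}

\subsection{Proof of Lemma~\ref{lem:reversal}}

\begin{proof}
Describe a trajectory by $\eta_0$, the sequence of visited sites, and the jump times $t_1<\dots<t_n$. With respect to Lebesgue measure in $\eta_0$ and in the jump times, and counting measure on the sites, its density is proportional to
\begin{equation}\label{eq:density}
e^{-H(\eta_0)}\prod_{i=1}^nw\bigl(\eta_{t_i}(X_{t_i-},X_{t_i})\bigr)\,\exp\Bigl(-\int_0^t\sum_{y\sim X_s}w(\eta_s(X_s,y))\,ds\Bigr).
\end{equation}
The reversed trajectory $(X_{t-s},-\eta_{t-s})$ obeys the same rule $\dot\eta=v_X$. For a fixed path of the walker, the map $\eta_0\mapsto-\eta_t$ is a translation followed by a reflection. So reversal preserves the reference measure.

Reversal also preserves the product over jumps in~\eqref{eq:density}, because $(-\eta)(y,x)=\eta(x,y)$. It preserves the product of the other two factors, because $H$ is even and
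\[
H(\eta_t)-H(\eta_0)=\int_0^t\sum_{y\sim X_s}\bigl[w(\eta_s(X_s,y))-w(-\eta_s(X_s,y))\bigr]\,ds.
\]
This proves the first claim. In particular, $(X_t,-\eta_t)$ has the law of $(X_0,\eta_0)$. Since $\pi_N$ is even, so does $(X_t,\eta_t)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flux}}

\begin{proof}
Let $\mathsf G$ be the Green function of $\Z^d$, normalized by $\sum_{y\sim x}[\mathsf G(x)-\mathsf G(y)]=\one\{x=0\}$. It satisfies $|\mathsf G(x)-\mathsf G(y)|\leq C(1+|x|)^{1-d}$ for $y\sim x$~\cite[Section 4.3]{LL}. Let $n=\lfloor N/4\rfloor$. For neighbors $x,y\in\T$, define
\[
K(x,y)=[\mathsf G(x)-\mathsf G(y)]\,\one\{x,y\in[-n,n]^d\}.
\]
Then $\sum_{y\sim x}K(x,y)=\one\{x=0\}-\zeta(x)$, where $\zeta$ is supported on the boundary of the cube and $|\zeta|\leq Cn^{1-d}$. Since $d\geq3$, we have
\begin{equation}\label{eq:kernel}
\|\zeta\|_{\ell^2}\leq C/N,\qquad\|K\|_{\ell^2}\leq\|K\|_{\ell^{8/5}}\leq C.
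\end{equation}
Put $f_e(z)=w_{z+e,z}-\bar w$, and define
\[
\Psi_e(x,y)=\sum_zK(x-z,y-z)f_e(z),\qquad\Xi_e(x)=\sum_z\zeta(x-z)f_e(z).
\]
The identity in~\eqref{eq:flux} is immediate. For a deterministic function $q$ on $\T$, the sum $F=\sum_zq(z)f_e(z)$ is centered, and $|\partial F|^2=\sum_zq(z)^2w'(\eta(z+e,z))^2$. By~\eqref{eq:poincare} and Minkowski's inequality, $\|F\|_p\leq C_p\|q\|_{\ell^2}$. Together with~\eqref{eq:kernel}, this proves the two bounds in~\eqref{eq:flux}.

For~\eqref{eq:Theta}, fix unit vectors $e$ and $e'$, and let
\[
F=r^{-d}\sum_{|x|\leq r}\Psi_e(x,x+e')^{2d}.
\]
Then $\pi_N(F)\leq C$. The function $F$ depends on the edge $b$ joining $z$ to $z+e$ only through $f_e(z)$, and it depends on no edges of other directions. By H\"older's inequality,
\[
\|\partial_bF\|_p\leq C_p\,r^{-d}\sum_{|x|\leq r}|K(x-z,x+e'-z)|.
\]
As a function of $z$, the sum on the right is a convolution with the indicator of a ball. Young's inequality bounds its $\ell^2$ norm by $C\|K\|_{\ell^{8/5}}\,r^{7d/8}$. So~\eqref{eq:poincare} and Minkowski's inequality give
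\[
\|F-\pi_N(F)\|_p\leq C_p\Bigl(\sum_b\|\partial_bF\|_p^2\Bigr)^{1/2}\leq C_p\,r^{-d/8}.
\]
By Markov's inequality, the probability that $F>\pi_N(F)+1$ decays faster than every power of $r$. Since $\Theta(x)^d\leq C+C\sum_{e,e'}\Psi_e(x,x+e')^{2d}$, this proves~\eqref{eq:Theta}.
\end{proof}

\section{Proof of Proposition~\ref{prop:limit}}\label{app:limit}

\begin{proof}
We first collect the estimates on the torus. By~\eqref{eq:covariant}, the mean of $g_t(e_j)-g_t(0)$ under $\pi_N$ is $(e^{ik_j}-1)\,\pi_N(g_t(0))$. So Lemma~\ref{lem:energy} and Jensen's inequality give the torus version of~\eqref{eq:energyZ}. Theorem~\ref{thm:main} and Proposition~\ref{prop:moments} give the torus versions of~\eqref{eq:varZ} and~\eqref{eq:momZ}. Lemma~\ref{lem:reversal} and translation invariance give $\tau_{X_t}\eta_t\sim\pi_N$.

Next we remove the extra smoothness assumption, keeping $N$ fixed. Let $w_n$ be the convolution of $w$ with a smooth even probability density supported in $[-1/n,1/n]$. The functions $w_n$ satisfy~\eqref{eq:W} with common constants, and $w_n(u)+w_n(-u)\geq\gamma$. Each $w_n''$ is $O(e^{\epsilon u^2})$ for every $\epsilon>0$. So the torus estimates, including the exponential bound in Lemma~\ref{lem:BL}, hold for $w_n$ with constants that do not depend on $n$. Since $w_n\to w$ locally uniformly, the normalized densities~\eqref{eq:density} converge pointwise, and hence the laws converge in total variation. The same holds for the law of the path given $\eta_0$. Thus all the torus estimates hold for $w$. The exponential bound also shows that $(\pi_N)$ is tight.

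Finally, let $N\to\infty$ along a sequence for which $\pi_N\to\pi$. Fix $t$ and an integer $n$, and let $A$ be the event that the walk stays in $[-n,n]^d$ up to time $t$. The rates in this box are bounded up to time $t$, so there are finitely many jumps on $A$. For large $N$, the torus walk $Y$ and the walk on $\Z^d$ in the periodically extended field have the same path density on $A$. This density is a continuous function of finitely many coordinates of $\eta$, and it is dominated locally uniformly in them.

Let $\Phi$ be a bounded functional of the path up to time $t$ and of finitely many coordinates of $\eta$, continuous in those coordinates. Then $\eta\mapsto\E_\eta[\Phi\one_A]$ is a bounded continuous function of finitely many coordinates. So its mean and variance under $\pi_N$ converge to those under $\pi$.

By Proposition~\ref{prop:moments}, the probability of $A^c$ on the torus is at most $C(t+t^2)/n^2$. Taking $\Phi=1$ shows that the same bound holds under $\Prob$, so there is no explosion. We may now let $n\to\infty$ after $N\to\infty$, with three choices of $\Phi$.
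\begin{itemize}
\item The choice $\Phi=\min\{\sup_{s\leq t}|X_s|,\,dn\}^p$ and monotone convergence give~\eqref{eq:momZ}.
\item The choice $\Phi=F(\tau_{X_t}\eta_t)\one_A$, with $F$ bounded, continuous and dependent on finitely many coordinates, gives $\xi_t\sim\pi$.
\item For $k\in\R^d$, choose $k_N\in(2\pi/N)\Z^d$ with $k_N\to k$. On $A$, we have $e^{ik_N\cdot X_t}\to e^{ik\cdot X_t}$ uniformly. So the choice $\Phi=e^{ik\cdot X_t}$ shows that the mean and variance of $g_t(0)$ at frequency $k_N$ converge to $c_t(k)$ and $\|G_t(k)-c_t(k)\|_2^2$.
\end{itemize}
Fatou's lemma in the variable $t$ then gives~\eqref{eq:varZ} and~\eqref{eq:energyZ}.
\end{proof}

\end{document}
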